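\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{\bf Polyhedral approximation of metrics with prescribed Gaussian curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vertex scaling is a discrete form of conformal change for piecewise linear metrics on surfaces. Gu, Luo, Sun and Wu conjectured that the existence theorems of Kazdan--Warner and Troyanov can be obtained from it by approximation. We prove this conjecture, including the cases where the curvature changes sign. The prescribed combinatorial curvature equation is solvable on all sufficiently fine polyhedral approximations, and both the conformal factors and the metrics subconverge uniformly to a solution of the classical problem. Every nondegenerate solution, stable or not, is such a limit. We also prove convergence of the conformal factors when the prescribed curvature is an arbitrary measure. The estimates do not depend on the shapes of the triangles. They rest on a formula expressing cone angles as hyperbolic areas.
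\end{abstract}

\section{Introduction}
\subsection{Motivation}
Let $g$ be a metric on a connected closed surface $S$. The metric $e^{2u}g$ has Gaussian curvature $f$ exactly when
\begin{equation}\label{KW}
-\Delta_g u+K_g=fe^{2u}.
\end{equation}
The basic existence theorems for (\ref{KW}) are due to Berger \cite{Be}, Moser \cite{Mo2} and Kazdan--Warner \cite{KW}. Troyanov \cite{Tr1,Tr2} extended them to metrics with cone points.

For piecewise linear metrics (PL metrics), the role of conformal change is played by Luo's vertex scaling \cite{Luo}. Building on Bobenko--Pinkall--Springborn \cite{BPS}, Gu--Luo--Sun--Wu \cite{GLSW} showed that the angle defects can be prescribed in any discrete conformal class. They also made the following suggestion, which Xu--Zheng \cite{XZ} record as a conjecture in the Kazdan--Warner case.

\medskip\noindent
\textbf{Gu--Luo--Sun--Wu conjecture.} The existence theorems of Kazdan--Warner and Troyanov for closed surfaces follow from the discrete theory by polyhedral approximation.
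\medskip

As a first step, Xu--Zheng \cite{XZ} proved existence theorems on a fixed polyhedral surface for functions that do not change sign. Convergence to metrics of constant curvature was proved in \cite{GLW,WZ,LWZ} under conditions on the angles of the triangles. Convergence to the Riemann mapping was proved for equilateral approximations in \cite{LSW,LL}. The result closest to ours is that of Liu--Wu \cite{LW}, who approximate metrics of prescribed negative curvature by minimizing a convex functional.

In these convergence theorems the limit is unique up to normalization. When $f$ is positive somewhere, the problem is not convex and may have several solutions or none. When cone points are created, the conformal factors are unbounded. This paper treats both situations and proves the conjecture.

\subsection{Statements of main results}
Let $d$ be a PL metric on a marked surface $(S,V)$, that is, a flat metric with cone points in the finite set $V$. Its discrete conformal class consists of the metrics $d^u$, $u\in\R^V$. Here $d^u$ is obtained by multiplying the length of each edge $ij$ by $e^{(u_i+u_j)/2}$, the triangulation being kept Delaunay by flips along the way (see Theorem \ref{GLSW}). Let $K_i(u)$ be the angle defect of $d^u$ at $i$, and let $A_i$ be the area of the Voronoi cell of $i$ in $d$. We regard a function on $V$ as a function on $S$ that is constant on these cells.

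Fix a finite set $P\subset S$, possibly empty, and numbers $\beta_p>-1$ for $p\in P$. Put $\beta_x=0$ for $x\notin P$. Throughout, $g$ is smooth off $P$ and is a Euclidean cone of angle $2\pi(1+\beta_p)$ near $p\in P$. Every conformal class contains such a metric. We write $dA$ for its area measure, so that
$$\int_SK_g\,dA=2\pi\chi,\qquad \chi:=\chi(S)+\sum_{p\in P}\beta_p .$$

\begin{definition}\label{approx}
A \emph{polyhedral approximation} of $g$ is a sequence of PL metrics $d_n$ on $(S,V_n)$, with $P\subset V_n$, such that the identity $(S,d_n)\to(S,g)$ is $(1+o(1))$-bi-Lipschitz and $h_n:=\max_x d_n(x,V_n)\to0$. It is \emph{consistent} if the numbers $\kappa_i:=K_i(0)+2\pi\beta_i$ satisfy $|\kappa_i|\le CA_i$, with $C$ independent of $n$, and $\sum_i\kappa_i\delta_i\to K_g\,dA$ weakly.
\end{definition}

The standard example is a sequence of geodesic triangulations with mesh tending to zero and angles bounded below, each triangle being replaced by the Euclidean triangle with the same sides. It is consistent because the three angles of a triangle $T$ decrease by amounts $O(\operatorname{area}T)$ whose sum is $\int_TK_g\,dA$. The definition itself imposes no bound on angles or degrees. For instance, if $g$ is flat off $P$, one may take $d_n=g$ and any increasingly dense sets $V_n\supset P$.

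For $f\in C(S)$ put $\overline R_i=f(i)A_i$ if $i\notin P$ and $\overline R_i=0$ if $i\in P$. The discrete form of (\ref{KW}) is
\begin{equation}\label{dKW}
K_i(u)+2\pi\beta_i=\overline R_i\,e^{2u_i},\qquad i\in V_n .
\end{equation}
It prescribes the exact cone angles on $P$. Elsewhere it prescribes the combinatorial $\alpha$-curvature $K_i/e^{\alpha u_i}$ studied in \cite{XZ}, with $\alpha=2$.

A solution of (\ref{KW}) means a continuous weak solution. It is smooth off $P$ if $f$ is. We say that $u_n\in\R^{V_n}$ \emph{converges geometrically} to $u\in C(S)$ if
$$\max_{i\in V_n}|u_n(i)-u(i)|\to0\quad\text{and}\quad \max_{i,j\in V_n}\big|d_n^{u_n}(i,j)-\operatorname{dist}_{e^{2u}g}(i,j)\big|\to0 .$$

\begin{theorem}\label{main}
Let $d_n$ be a consistent polyhedral approximation of $g$, and let $f\in C(S)$. Assume one of the following.
\begin{description}
\item[(1)] $\chi<0$, and some $u_+\in C(S)\cap H^1(S)$ satisfies $-\Delta u_++K_g\ge fe^{2u_+}+\eps$ weakly, with $\eps>0$. This holds, for example, if $f\le0$ and $f\not\equiv0$.
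\item[(2)] $\chi=0$, and either $f\equiv0$, or $f$ changes sign and $\int fe^{2v_0}dA<0$, where $\Delta v_0=K_g$.
\item[(3)] $0<\chi<2+2\min_{x\in S}\beta_x$, and $f$ is positive somewhere.
\end{description}
Then for all large $n$ equation (\ref{dKW}) has a solution $u_n$, bounded independently of $n$. Every subsequence has a further subsequence that converges geometrically to a solution of (\ref{KW}).
\end{theorem}

\begin{remark}
For $P=\emptyset$, (1) and (2) are the conditions of Kazdan--Warner \cite{KW}, and (3) is Moser's condition on $\R P^2$ \cite{Mo2}. For $P\neq\emptyset$ the three cases give Troyanov's existence theorems \cite{Tr2} for continuous $f$. If $u_+$ is an upper solution with $\eps=0$, then (1) holds for $f-\eta$ for every $\eta>0$. The bounds on the limit are independent of small $\eta$, so (\ref{KW}) is solvable in this case too. The proof uses linear elliptic theory and the Moser--Trudinger inequality, but no existence theorem for (\ref{KW}).
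\end{remark}

The next theorem has no restriction on $\chi$. It applies to unstable solutions, such as those of the Nirenberg problem on the sphere. Let a bar denote the mean value, and let $G\phi$ be the solution of $-\Delta v=\phi-\bar\phi$ with mean zero. The solutions of (\ref{KW}) are the fixed points of the compact map
$$\mathcal K:C(S)\to C(S),\qquad \mathcal K(u)=G\phi+\bar u+\bar\phi,\quad\text{where }\phi=fe^{2u}-K_g .$$

\begin{theorem}\label{degree}
Let $d_n$ be a consistent polyhedral approximation of $g$. Let $\mathcal O\subset C(S)$ be a bounded open set with no solution of (\ref{KW}) on its boundary and with Leray--Schauder degree $\deg(\mathrm{id}-\mathcal K,\mathcal O,0)\ne0$. Then for large $n$ equation (\ref{dKW}) has solutions that subconverge geometrically to a solution in $\mathcal O$. In particular, every solution $u$ for which $-\Delta-2fe^{2u}$ is injective is a geometric limit of solutions of (\ref{dKW}).
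\end{theorem}

Finally we allow the curvature to be any measure.

\begin{theorem}\label{measure}
Let $d_n$ be any polyhedral approximation of $g$, and let $u_n\in\R^{V_n}$. Suppose that the measures $\sum_i(K_i(u_n)-K_i(0))\delta_i$ have bounded total variation and converge weakly to $\omega$. Then, after constants are added, $u_n$ converges in measure to a solution of $-\Delta u=\omega$.
\end{theorem}

\begin{remark}
Take a consistent approximation of a smooth metric. Use \cite{GLSW} to prescribe fixed cone angles at finitely many vertices, converging to distinct points, and angle $2\pi$ at all others. By Theorem \ref{measure} the conformal factors converge to that of Troyanov's flat cone metric \cite{Tr1}. In general, convergence in measure cannot be improved to convergence in $L^1$, because $u_n$ can be made arbitrarily large by letting one cone angle tend to zero fast enough.
\end{remark}

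The main tool is Lemma \ref{polar}: the cone angles of all the metrics $d^u$ are the areas of weighted Voronoi cells in one hyperbolic surface. This follows from the correspondence of \cite{BPS,GLSW,Pe}, read on the spine of Bowditch--Epstein \cite{BE}. It turns vertex scaling into a semi-discrete transport problem of the kind studied in \cite{GLSY}, so that flips never have to be followed. We combine it with the De Giorgi--Stampacchia iteration \cite{St} and the truncation method for measure data \cite{B6}. The functionals we minimize discretize the classical ones. Inequality constraints were used in the discrete setting by Kou\v{r}imsk\'a \cite{Ko} and Xu--Zheng \cite{XZ}.

\subsection{Organization of the paper}
Section \ref{s2} describes a discrete conformal class through its Voronoi cells. Section \ref{s3} proves isoperimetric inequalities for bounded conformal factors. Section \ref{s4} passes to the limit in the energy and the curvature. Theorems \ref{main} and \ref{degree} are proved in Section \ref{s5}, and Theorem \ref{measure} in Section \ref{s6}. In Sections \ref{s2}--\ref{s4} and \ref{s6} we assume that $S$ is oriented. The convergence results for nonorientable $S$ follow by lifting to the orientation cover.

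\section{Discrete conformality and Voronoi cells}\label{s2}
\subsection{The Gu--Luo--Sun--Wu theory}
Let $d$ be a PL metric on $(S,V)$, and take a Delaunay triangulation. Glue ideal hyperbolic triangles in the same pattern, with horocycles at their vertices, so that the horocycles at the ends of an edge of length $\ell$ are at signed distance $2\log\ell$. One says that this edge has $\lambda$-length $\ell$. The result is a complete hyperbolic metric $\sigma$ on $\Sigma=S\setminus V$, decorated with a horocycle at each cusp.

\begin{theorem}[\cite{GLSW}; see also \cite{Luo,BPS}]\label{GLSW}
Up to isotopy, this construction is a bijection from PL metrics to decorated hyperbolic metrics. The metric $d^u$ corresponds to $\sigma$ with the $i$-th horocycle moved a distance $u_i$ towards its cusp. The map $K$ induces a homeomorphism from $\R^V$ modulo constants onto $\{K\in(-\infty,2\pi)^V:\sum K_i=2\pi\chi(S)\}$. It is the gradient of a convex $C^2$ function $\mathbb E$ with Hessian
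\begin{equation}\label{hess}
\E_u(v,v')=\sum_{e=ij}\frac{\ell_e^*}{\ell_e}(v_i-v_j)(v'_i-v'_j)=\int_S\langle\nabla Iv,\nabla Iv'\rangle\,dA^u .
\end{equation}
\end{theorem}

Here $e$ runs over the edges of a Delaunay triangulation of $d^u$, and $\ell_e$ and $\ell^*_e\ge0$ are the lengths of $e$ and of the dual Voronoi edge. The operator $I$ is linear interpolation on this triangulation, and $dA^u$ is the area measure of $d^u$. The second equality is the cotangent formula. The Voronoi areas of $d^u$ are $A_i(u)=\frac14\sum_{e\ni i}\ell_e\ell_e^*$, with loops counted twice.

We write $\E_u(v)=\E_u(v,v)$, and likewise for other bilinear forms. Set
$$\nu(u)=K(u)-K(0),\qquad \B_u=\int_0^1\E_{tu}\,dt,\qquad \D(u)=\int_0^1(1-t)\E_{tu}(u)\,dt .$$
Then $\D(u)=\mathbb E(u)-\mathbb E(0)-\langle K(0),u\rangle$ is convex with gradient $\nu$, and $\langle\nu(u),v\rangle=\B_u(u,v)$. We write $|\B_u|(v,v')$ for the expression obtained from $\B_u(v,v')$ by taking absolute values of all the differences in (\ref{hess}).

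\subsection{Cone angles as hyperbolic areas}
Let $b_i+\log2$ be the signed distance in $\Sigma$ to the $i$-th horocycle, that is, the minimum of the Busemann functions of its lifts. Put
$$\rho_u=\min_{i\in V}(b_i+u_i).$$
These functions are $1$-Lipschitz for $\sigma$. Let $\iota_u(x)$ be a vertex attaining the minimum at $x$. It is unique for almost every $x$. For $W\subset V$ let $\Omega_u(W)$ be the closure in $S$ of the set where the minimum is attained in $W$.

\begin{lemma}\label{polar}
The metric $d^u$ can be represented on $S$ so that $e^{\rho_u}$ is the distance to $V$ and $\Omega_u(i)$ is the Voronoi cell of $i$. Moreover, if this cell is $\{r\le R(\vartheta)\}$ in polar coordinates for $d^u$, then on it
\begin{equation}\label{sigma}
\sigma=\frac{dr^2}{r^2}+\frac{r^2}{R(\vartheta)^2}\,d\vartheta^2 .
\end{equation}
Consequently $r^2\sigma\le d^u\le R^2\sigma$ as metric tensors, with equality on the Voronoi graph, and
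\begin{equation}\label{areas}
K_i(u)=2\pi-\operatorname{area}_\sigma\Omega_u(i),\qquad A_i(u)=\frac32\int_{\Omega_u(i)}e^{2\rho_u}\,dA_\sigma .
\end{equation}
\end{lemma}
\begin{proof}
Start from $d^u$ and define a metric $\sigma'$ by the right side of (\ref{sigma}). In the coordinates $y=1/r$, $dx=d\vartheta/R$, it equals $(dx^2+dy^2)/y^2$. A side of the cell has the equation $R=\ell/(2\cos(\vartheta-\vartheta_0))$. It becomes an arc of a semicircle of radius $2/\ell$, hence a geodesic. On the Voronoi graph $\sigma'=r^{-2}d^u$. So the sides are glued isometrically, and the angles at the Voronoi vertices are the Euclidean ones. Thus $\sigma'$ is a complete hyperbolic metric with cusps at $V$.

Decorate each cusp by the zero level of the Busemann function that equals $\log 2r$ near it. Consider two radii meeting at angle $\phi$ at a Voronoi vertex, where $r=R$. The geodesic joining their ends has $\lambda$-length $2R\sin(\phi/2)$, which is the length of the corresponding Euclidean chord. Hence $\sigma'$ is the decorated metric associated with $d^u$, and we identify it with $\sigma$ by Theorem \ref{GLSW}.

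The function $\log r$ is $1$-Lipschitz and equals $b_i+u_i$ near the cusp $i$. So $\log r\le b_i+u_i$ everywhere, with equality exactly along the radii of the cell of $i$. Finally (\ref{areas}) follows from $dA_\sigma=dr\,d\vartheta/R$.
\end{proof}

We always use this representative of $d^u$. From now on $r=e^{\rho_0}=d(\cdot,V)$ and $h=\max r$. The identity $(\Sigma,\sigma)\to(S,d)$ is $h$-Lipschitz. Define
$$dm=\tfrac32r^2\,dA_\sigma,\qquad m_u(W)=m(\Omega_u(W)).$$
Lemma \ref{polar} gives $m_0(i)=A_i$ and
\begin{equation}\label{basic}
dm\le\tfrac32\,dA^0,\qquad dm\le\tfrac32h^2dA_\sigma,\qquad \langle\nu(u),v\rangle=\int_\Sigma\big(v(\iota_0)-v(\iota_u)\big)dA_\sigma .
\end{equation}

\begin{lemma}\label{dist}
Every Delaunay edge $e=ij$ of $d^u$ satisfies $d(i,j)\le e^{-(u_i+u_j)/2}\ell_e$. For all $i,j\in V$ and $x\in\Sigma$ we have $d(i,j)\le2e^{(b_i(x)+b_j(x))/2}$.
\end{lemma}
\begin{proof}
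Both claims follow if $d(i,j)$ is at most the $\lambda$-length, in the original decoration, of any geodesic from $i$ to $j$. As in \cite{BPS}, realize $\Sigma$ in $S\times\R_+$, with the metric $(d+dy^2)/y^2$, as the union of the ideal triangles above the Delaunay triangles of $d$. The decoration is given by horospheres of Euclidean diameter $1$. The map $(p,y)\mapsto(d(i,p),y)$ to the upper half-plane is $1$-Lipschitz. It sends a small horoball of diameter $\eps$ at a vertex into a horodisc of diameter $\eps$. Comparing the distances between these at $i$ and $j$ gives $2\log(d(i,j)/\eps)\le2\log(\lambda/\eps)$.
\end{proof}

\begin{lemma}\label{order}
Suppose $\sum_i|\nu_i(u)|\le\Lambda$. Let $v=\phi\circ u$, where $\phi$ is nondecreasing and $1$-Lipschitz.
\begin{description}
\item[(1)] If $W$ is a superlevel set of $u$, then $\Omega_u(W)\subset\Omega_v(W)\subset\Omega_0(W)$, and these sets differ by $\sigma$-area at most $\Lambda$. For sublevel sets the inclusions are reversed. Also $\B_v(v)\le\Lambda\osc v$.
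\item[(2)] $u(\iota_u)\le\rho_u-\rho_0\le u(\iota_0)$, and $u(\iota_u)\le u(\iota_v)\le u(\iota_0)$ almost everywhere.
\item[(3)] $\nu_i(u)\ge0$ at a maximum of $u$, and $\nu_i(u)\le0$ at a minimum. Truncating $u$ from above or below by a constant does not increase $\sum_i|\nu_i|$.
\item[(4)] $\int_\Sigma|y(\iota_{su})-y(\iota_{tu})|\,dA_\sigma\le|\B_u|(u,y)$ for all $y\in\R^V$ and $s,t\in[0,1]$.
\end{description}
\end{lemma}
\begin{proof}
Directly from the definition, $\Omega_{u'}(W)\subset\Omega_{u''}(W)$ whenever the values of $u'-u''$ on $W$ are at least its values off $W$. With (\ref{areas}) this gives the inclusions and the area bound in (1). In particular $\sum_{v_i>s}\nu_i(v)\le\Lambda$, and integration over $s$ bounds $\B_v(v)=\langle\nu(v),v\rangle$. The first part of (2) is the definition of the minima, and the second follows from (1).

The same comparison gives the signs in (3). For $u'=\max(u,c)$ it gives $\nu_i(u')\le\nu_i(u)$ if $u_i\ge c$, and $\nu_i(u')\le0$ otherwise. So the positive part of $\nu$ does not increase, while $\sum\nu_i=0$. Truncation from above is symmetric.

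For (4), consider the Voronoi edge of $d^{tu}$ dual to $e=ij$, with $i\ne j$. Along it $|\nabla(b_i-b_j)|_\sigma=\ell_ee^{-\rho_{tu}}$, and $\sigma$-arclength is $e^{-\rho_{tu}}$ times Euclidean arclength. By the coarea formula, the points at which $t\mapsto\iota_{tu}(x)$ switches between $i$ and $j$ have $\sigma$-area at most $|u_i-u_j|\int_0^1\sum_{e=ij}\ell_e^*/\ell_e\,dt$. Multiply by $|y_i-y_j|$ and sum.
\end{proof}

\section{Isoperimetric inequalities}\label{s3}
In this section $d$ is $2$-bi-Lipschitz to $g$, $|u|\le M$, and $h$ is small in terms of $g$ and $M$. Constants depend only on $g$ and $M$. Diameters and areas in $S$ refer to $d$. Since $g$ is bi-Lipschitz to a smooth metric, a simple closed curve of small diameter $\delta$ bounds a disc of diameter at most $C\delta$.

\begin{lemma}\label{cycle}
\textbf{(1)} $d(x,y)\le C(d^u(x,y)+r(x)+r(y))$ for $x,y\in S$. The same holds with $d$ and $d^u$ exchanged.

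\noindent\textbf{(2)} A simple cycle $\gamma$ of $d^u$-length $L$ in the Voronoi graph of $d^u$ has diameter at most $CL$.
\end{lemma}
Part (1) is a form of the spanner property of Delaunay graphs \cite{DFS}. It shows that the Voronoi cells and Delaunay triangles of $d^u$ have diameter at most $Ch$.
\begin{proof}
(1) Let $\psi=d(y,\cdot)$. Let $\psi_1(x)$ be the average of $\psi\circ\iota_0$ over the unit ball about a lift of $x$ in the universal cover of $\Sigma$. If $x'$ is within $\sigma$-distance $2$ of $x$, then $b_{\iota_0(x')}(x)\le\rho_0(x)+4$. So $d(\iota_0(x),\iota_0(x'))\le2e^2r(x)$ by Lemma \ref{dist}. Hence $|\psi_1-\psi|\le Cr$ and $|\nabla\psi_1|_\sigma\le Cr$. Since $d^u\ge e^{-2M}r^2\sigma$, the function $\psi_1$ is $C$-Lipschitz for $d^u$. This proves the inequality. The argument is symmetric in $d$ and $d^u$.

(2) By (1) it suffices to prove $e^{\rho_u}\le CL$ on $\gamma$. Suppose that $e^{\rho_u}\ge L/\eps$ somewhere on $\gamma$, with $\eps$ small. As $e^{\rho_u}$ is $1$-Lipschitz for $d^u$, the $\sigma$-length of $\gamma$ is at most $2\eps$. From an interior point of an edge of $\gamma$, two radii leave on opposite sides and run to cusps without meeting $\gamma$ again. So $\gamma$ is homotopically nontrivial in $\Sigma$.

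By the collar lemma, $\gamma$ lies in an annulus $N=\{|t|\le2M+3\}$ and separates its ends. Here $t$ is a distance coordinate, its level curves have length $O(\eps)$, and $t=O(\eps)$ on $\gamma$. The two radii are minimizing, because $\rho_u$ decreases at unit speed along them. They cross the two halves of $N$, so $\rho_u=\mathrm{const}-|t|+O(\eps)$ on $N$.

Since $|\rho_0-\rho_u|\le M$, the maximum of $\rho_0$ on $N$ is attained at a point $p$ at distance more than $2$ from $\partial N$. Let $\gamma'$ be the level curve of $t$ through $p$. From a point of $\gamma'$, follow the radius of its $d$-Voronoi cell outwards. Then $\rho_0$ increases at unit speed, so the radius ends within distance $O(\eps)$, at a point where $r\le r(p)$. Thus $R\le r(p)$ along $\gamma'$, and by Lemma \ref{polar} the $d$-length of $\gamma'$ is $O(\eps)r(p)$. Therefore $\gamma'$ bounds a disc in $S$ of diameter $O(\eps)r(p)$. This disc misses $V$, because $d(p,V)=r(p)$. But $\gamma'$ is homotopic to $\gamma$ in $\Sigma$, a contradiction.
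\end{proof}

Let $\Per_u(W)$ be the sum of $\ell_e^*$ over the edges joining $W$ to $V\setminus W$. By (\ref{areas}), the edges meeting $W$ satisfy $\sum\ell_e\ell^*_e\le Cm_u(W)$. The Cauchy--Schwarz inequality and Lemma \ref{dist} then give, for $v\in\R^V$ and a Lipschitz function $\varphi$ on $S$,
\begin{gather}
\int_\R\Per_u(\{v>s\})\,ds=\sum_{e=ij}\ell_e^*|v_i-v_j|\le C\,\E_u(v)^{1/2}\,m_u(\{v\neq0\})^{1/2},\label{coarea}\\
\sum_{e=ij\text{ meeting }W}\frac{\ell^*_e}{\ell_e}\,(\varphi(i)-\varphi(j))^2\le C\operatorname{Lip}(\varphi)^2\,m_u(W).\label{lip}
\end{gather}

\begin{lemma}\label{iso}
\textbf{(1)} $\min\{m_u(W),m_u(V\setminus W)\}\le C\Per_u(W)^2$ for every $W\subset V$.

\noindent\textbf{(2)} Fix $c\geq1$, and let $R_i=\max_{\Omega_u(i)}e^{\rho_u}$. For every $v\in\R^V$ there are functions $v^\sharp$ and $e_v$ on $S$, bounded by $2\|v\|_\infty$, such that
$$|v_i-v^\sharp(x)|\le e_v(x)\quad\text{whenever } d(x,i)\le cR_i .$$
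The total variation of $v^\sharp$ is at most $C\E_u(v)^{1/2}$, and $\int e_v\,dA\le Ch\,\E_u(v)^{1/2}$. Here $C$ also depends on $c$.
\end{lemma}
\begin{proof}
The boundary of $\Omega_u(W)$ is a subgraph of the Voronoi graph with even degrees. So it is an edge-disjoint union of simple cycles, of total length $\Per_u(W)$. By Lemma \ref{cycle}, a cycle of small length $L$ bounds a disc of diameter at most $CL$. If $\Per_u(W)$ is small, these discs cover $\Omega_u(W)$ or its complement, and (1) follows from (\ref{basic}). Otherwise (1) is trivial.

For (2) we first construct sets $U,E\subset S$ from $W$. For each cycle with $L\le h$, put into $E$ the $C'L$-neighbourhood of its disc. A vertex $i$ in this disc has its whole cell there, so $R_i\le CL$. Cut each cycle with $L>h$ into arcs of length between $h/2$ and $h$, and replace the arcs by shortest paths of $d$. By Lemma \ref{cycle}(1), the new curve has length at most $CL$ and is homotopic to the cycle within its $Ch$-neighbourhood. Put the $C'h$-neighbourhood of the cycle into $E$.

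Let $U$ be the set obtained from $\Omega_u(W)$ by adding, modulo $2$, the discs and the regions swept out by the homotopies. Its boundary lies in the new curves, so its perimeter is at most $C\Per_u(W)$. The area of $E$ is at most $Ch\Per_u(W)$. If $C'$ is large, $x\notin E$ and $d(x,i)\le cR_i$, then $1_U(x)=1_U(i)=1_W(i)$.

Apply this to $W=\{v>s\}$ to get $U_s$ and $E_s$. Put $v^\sharp=\min v+\int1_{U_s}ds$ and $e_v=\int1_{E_s}ds$, integrating from $\min v$ to $\max v$. The bounds follow from (\ref{coarea}).
\end{proof}

By Lemma \ref{cycle}(1) we can, and always do, take $c$ so large that $|v(\iota_u)-v^\sharp|\le e_v$.

\section{Convergence of the energy and the curvature}\label{s4}
Let $d=d_n$ be a polyhedral approximation of $g$. We often drop the index $n$. The measures $m$ satisfy $dm\le C\,dA$ and converge weakly to $dA$, because $m_0(i)=A_i$. It follows, by approximating $v$ with continuous functions, that a bounded sequence $v_n\in\R^{V_n}$ converges to $v$ in $L^1$ if and only if $\int|v_n(\iota_0)-v|\,dm\to0$.

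Sobolev spaces refer to a smooth metric conformal to $g$. A \emph{test function} is a smooth function that is locally constant near $P$. Test functions are dense in $W^{2,p}$ for $1<p<2$, and hence in $C(S)$ and $H^1$. Let
$$\mathcal U_n(M,E)=\{u\in\R^{V_n}:|u|\le M,\ \B_u(u)\le E\}.$$
If $u$ lies in this set, so does $tu$ for $0\le t\le1$. By (\ref{basic}) and Lemma \ref{order}(2),
\begin{equation}\label{close}
\int|u(\iota_0)-u(\iota_{tu})|\,dm\le\tfrac32h^2E .
\end{equation}

\begin{proposition}\label{key}
For given $M$, $E$ and a test function $\psi$, there are $\eps_n\to0$ such that
$$\Big|\E_u(v,\psi)+\int v(\iota_u)\,\Delta_g\psi\,dm\Big|\le\eps_n\big(\E_u(v)^{1/2}+\|v\|_\infty\big)$$
for all $u\in\mathcal U_n(M,E)$ and $v\in\R^{V_n}$.
\end{proposition}
\begin{proof}
Take any sequences $u\in\mathcal U_n(M,E)$ and $v$ with $\E_u(v)^{1/2}+\|v\|_\infty\le1$. We show that the left side tends to zero. By a partition of unity we may assume that $\psi$ is supported in a disc $O$ with holomorphic coordinate $z=x+\sqrt{-1}\,y$.

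Let $Z=Iz$ be the interpolant of $z$ on the Delaunay triangles of $d^u$ in $O$, and let $J=|\partial Z|^2-|\bar\partial Z|^2$ be its Jacobian. Since $Z-z\to0$ uniformly on compact sets, $Z$ has degree one over any compact subset of $O$ for large $n$. So for bounded $\phi$ supported in such a set,
\begin{equation}\label{deg}
\int\phi(Z)J\,dA^u=\int\phi\,dx\,dy .
\end{equation}

\emph{Step 1: an upper bound for the energy.} By (\ref{areas}), $e^{-2u_i}A_i(u)=\int_{\Omega_u(i)}e^{2(b_i-\rho_0)}dm$. Moreover $0\le b_{\iota_u}-\rho_0\le u(\iota_0)-u(\iota_u)\le2M$. Hence (\ref{close}) gives
\begin{equation}\label{areaconv}
\sum_ie^{-2u_i}A_i(u)\,\delta_i\to dA\quad\text{weakly}.
\end{equation}
By Lemma \ref{dist}, each Delaunay edge satisfies $(\ell_e^*/\ell_e)\,d(i,j)^2\le\frac12\ell_e\ell_e^*(e^{-2u_i}+e^{-2u_j})$. Let $F$ be a vector-valued test function, and let $\|dF\|_g$ be the operator norm of its differential. Summing over the edges and using (\ref{areaconv}), we obtain
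\begin{equation}\label{upper}
\limsup\E_u(F)\le2\int\|dF\|_g^2\,dA .
\end{equation}

\emph{Step 2: a chain rule.} We claim that $\|\nabla(I\varphi-\varphi\circ Z)\|_{L^2(d^u)}\to0$ for each test function $\varphi$ supported in $O$. Cover the support of $d\varphi$ by $O(\eta^{-2})$ open discs $B$ of small radius $\eta$. Let $\varphi_B$ be the affine Taylor polynomial of $\varphi$ at the centre $z_B$ of $B$. Cut off $z-z_B$ and $\varphi-\varphi_B$ between $2B$ and $3B$. The resulting functions have Lipschitz constants $O(1)$ and $O(\eta)$. By (\ref{hess}) and (\ref{lip}), for large $n$,
$$\int_B|\nabla Z|^2dA^u\le C\eta^2,\qquad\int_B|\nabla I(\varphi-\varphi_B)|^2dA^u\le C\eta^4 .$$
On $B$ we also have $I\varphi_B=\varphi_B\circ Z$ and $|\nabla((\varphi-\varphi_B)\circ Z)|\le C\eta|\nabla Z|$. So the square of the norm in question is at most $C\eta^2$ for large $n$, which proves the claim.

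\emph{Step 3: $Z$ is asymptotically conformal.} Let $\zeta\in C_c^\infty(O\setminus P)$ be real. As in Nash's construction \cite{Na}, put $F=N^{-1}\zeta\cdot(\cos Nx,\sin Nx,\cos Ny,\sin Ny)$. It induces the quadratic form $\zeta^2|dz|^2+2N^{-2}d\zeta^2$. Steps 1 and 2 give
$$\limsup\int\zeta(Z)^2|\nabla Z|^2dA^u\le\limsup\E_u(F)\le2\int\zeta^2dx\,dy+O(N^{-2}).$$
Now $|\nabla Z|^2=2J+4|\bar\partial Z|^2$. Using (\ref{deg}) and letting $N\to\infty$, we get
\begin{equation}\label{conf}
\int\zeta(Z)^2|\bar\partial Z|^2dA^u\to0 .
\end{equation}

\emph{Step 4: conclusion.} Let $\phi=\psi_{xx}+\psi_{yy}$. By Step 2, (\ref{conf}) and Stokes' theorem,
$$\E_u(v,\psi)=\int d(Iv)\wedge Z^*(*d\psi)+o(1)=-\int Iv\;\phi(Z)J\,dA^u+o(1).$$
Suppose $p$ lies in a Delaunay triangle with a vertex $i$, and $\phi(Z(p))\ne0$. The sides at $i$ have length at most $2R_i$, so $d(Z(p),i)\le cR_i$ for a constant $c$, by Lemma \ref{dist}. Lemma \ref{iso}(2) then gives $|Iv-v^\sharp(Z)|\le e_v(Z)$ at $p$. Since $|J|\le J+2|\bar\partial Z|^2$, it follows from (\ref{deg}) and (\ref{conf}) that $\int e_v(Z)|\phi(Z)||J|\,dA^u\to0$. Therefore
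$$\E_u(v,\psi)=-\int v^\sharp\phi\,dx\,dy+o(1)=-\int v^\sharp\Delta_g\psi\,dA+o(1).$$
The functions $v^\sharp$ are bounded in $BV$, hence precompact in $L^1$. So we may replace $dA$ by $dm$, and then $v^\sharp$ by $v(\iota_u)$, with error $o(1)$.
\end{proof}

\begin{proposition}\label{weak}
Let $|u_n|\le M$ and suppose that $\D(u_n)$ is bounded. Then a subsequence converges in $L^1$ to some $u\in H^1$, and along it $\frac12\int|\nabla u|^2\le\liminf\D(u_n)$. If $\B_{u_n}(u_n)$ is bounded, then also $\langle\nu(u_n),\psi\rangle\to-\int u\,\Delta\psi\,dA$ for every test function $\psi$.
\end{proposition}
\begin{proof}
Assume first that $\B_{u_n}(u_n)\le E$. Choose $t_n$ with $\E_{t_nu_n}(u_n)\le E$. Lemma \ref{iso}(2), compactness in $BV$ and (\ref{close}) give a subsequence with $\int|u_n(\iota_{tu_n})-u|\,dm\to0$ uniformly in $t\in[0,1]$. Applying Proposition \ref{key} to $\E_{tu_n}(u_n,\psi)$ and integrating over $t$ gives the last claim.

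Next integrate $\E_{tu_n}(u_n)\ge2\E_{tu_n}(u_n,\psi)-\E_{tu_n}(\psi)$ against $(1-t)\,dt$. Proposition \ref{key} gives
$$2\liminf\D(u_n)\ge-2\int u\,\Delta\psi\,dA-\int|\nabla\psi|^2dA .$$
By density this holds for all smooth $\psi$. The supremum of the right side is $\int|\nabla u|^2$, and it is finite only if $u\in H^1$.

In general, for $0<\tau<1$ we have $\D(\tau u_n)\le\D(u_n)$ and $\B_{\tau u_n}(\tau u_n)\le\D(u_n)/(1-\tau)$. Apply the first case to $\tau u_n$ and let $\tau\to1$.
\end{proof}

\begin{proposition}\label{unif}
Suppose $|u_n|\le M$ and $|\nu_i(u_n)|\le FA_i$ for constants $M,F$. Then along a subsequence $\nu_i(u_n)/A_i$ converges weakly to some $\phi\in L^\infty$, and $u_n$ converges uniformly to a continuous solution of $-\Delta u=\phi$. If the approximation is consistent, the convergence is geometric.
\end{proposition}
\begin{proof}
The numbers $\D(u_n)\le\B_{u_n}(u_n)=\langle\nu(u_n),u_n\rangle$ are bounded. So Proposition \ref{weak} gives convergence in $L^1$ and the equation. The density of $dA$ lies in some $L^p$ with $p>1$, so $u$ is continuous.

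\emph{Uniform convergence.} Fix $\eps>0$ and a test function $\varphi$ with $|u-\varphi|<\eps$. Constants may now depend on $\varphi$. Let $y=\pm(u_n-\varphi)$ and $\B=\B_{u_n}$. For $k\ge2\eps$ put
$$a_t(k)=m_{tu_n}(\{y>k\}),\qquad a(k)=\int_0^1a_t(k)\,dt .$$
By (\ref{close}), $\sup_ta_t(2\eps)\to0$. Let $v=(y-k)^+$ and $X=\B(y,v)=|\B|(y,v)\ge\B(v)$. By (\ref{lip}), $|\B|(\varphi,v)\le C\sqrt{a(k)X}$. Since $v$ is bounded, Lemma \ref{order}(4) gives, for every $t\in[0,1]$,
\begin{equation}\label{mass}
\int v(\iota_{tu_n})\,dm\le Ca(k)+\tfrac32h^2\big(X+C\sqrt{a(k)X}\big).
\end{equation}
The bound on $\nu$ gives $X\le F\int v(\iota_0)\,dm+C\sqrt{a(k)X}$. For small $h$ these two inequalities imply $X\le Ca(k)$. Then (\ref{mass}) gives $a_t(k+\delta)\le Ca(k)/\delta$ for all $t$ and all $\delta>0$.

Lemma \ref{iso}(1) and (\ref{coarea}), applied to $v'=(y-k-\delta)^+$, give
$$\delta^2a_t(k+2\delta)\le C\,\E_{tu_n}(v')\,a_t(k+\delta).$$
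Integrate over $t$ and use $\B(v')\le\B(v)\le Ca(k)$. The result is $a(k+2\delta)\le C\delta^{-3}a(k)^2$. Iterating with $\delta=2^{-j-2}\eps$, $j\ge0$, shows that $a(3\eps)=0$ once $a(2\eps)$ is small enough. Every cell has positive measure, so $|u_n-\varphi|\le3\eps$ on $V_n$ for large $n$.

\emph{Convergence of distances.} Let $\tilde g=e^{2u}g$, with distance $\tilde d$. By (\ref{areaconv}), $dA^{u_n}$ converges weakly to the area measure of $\tilde g$. By Lemma \ref{cycle}(1), the distances $d_n^{u_n}$ subconverge uniformly to a length metric $d_\infty$ that is bi-Lipschitz to $g$. We show that $d_\infty=\tilde d$.

Fix $o\in S$, and let $\xi_n=d_n^{u_n}(o,\cdot)$ and $\xi=d_\infty(o,\cdot)$. In a coordinate disc missing $P$ write $\tilde g=\mu^2|dz|^2$, and define $Z$ as before. Let $\alpha$ be a smooth $1$-form supported there. Use $|\nabla\xi_n|\le1$, $2|\partial Z|\le\mu|\partial Z|^2+\mu^{-1}$, (\ref{deg}) and (\ref{conf}) to get
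$$\int\xi\,d\alpha=\lim\int\xi_n\,Z^*d\alpha\le\limsup\int|Z^*\alpha|\,dA^{u_n}\le\int|\alpha|\,\mu\,dx\,dy .$$
So $|d\xi|\le\mu$, and $d_\infty\le\tilde d$.

In a PL metric, the last segment of a shortest path from a flat point $x$ starts at $x$ or at a vertex with $K_i<0$. In the second case it lies in a sector of angle $|K_i|$ determined by $x$. Hence a ball $B$ of radius $s$ has area at most $(\pi+\frac12\sum_{i\in B}K_i^-)s^2$. By consistency, $|K_i(u_n)|\le CA_i$ off $P$. So small $d_\infty$-balls away from $P$ have $\tilde g$-area at most $\pi s^2+O(s^4)$.

Suppose that $d_\infty(x,x')\le(1-\eta)s$, where $s=\tilde d(x,x')$ is small and $0<\eta<1$. Then the $d_\infty$-ball of radius $s$ about $x$ contains the $\tilde d$-balls $B(x,s)$ and $B(x',\eta s)$. Their union has area at least $(\pi+\eta^2-o(1))s^2$ as $s\to0$, a contradiction. Thus $d_\infty/\tilde d\to1$ at small scales, uniformly on compact subsets of $S\setminus P$. Both are length metrics, so they coincide.
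\end{proof}

Assume now that the approximation is consistent. For $\phi\in\R^{V_n}$ let $\bar\phi$ be the mean with weights $A_i$. If $|\phi|\le F$ and $n$ is large in terms of $F$, Theorem \ref{GLSW} gives a unique $u=G_n\phi$ with $\nu_i(u)=(\phi_i-\bar\phi)A_i$ and $\bar u=0$. It depends continuously on $\phi$.

\begin{corollary}\label{green}
For each $F$ we have $\sup_{|\phi|\le F}\max_{V_n}|G_n\phi-G\phi|\to0$.
\end{corollary}
\begin{proof}
The operator $G:L^\infty\to C(S)$ is compact. Fix $M>F\|G\|$. Suppose $\|G_n\phi_n\|_\infty\ge M$ for infinitely many $n$, with $|\phi_n|\le F$. Then $\|G_n(t_n\phi_n)\|_\infty=M$ for some $t_n\in(0,1]$. Proposition \ref{unif} produces $\phi$ with $|\phi|\le F$ and $\|G\phi\|_\infty=M$, which is impossible. So every sequence $G_n\phi_n$ is bounded, and Proposition \ref{unif} gives the claim.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{degree}}\label{s5}
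Equation (\ref{dKW}) reads $\nu_i(u)=\overline R_ie^{2u_i}-\kappa_i$. By Proposition \ref{unif}, any bounded sequence of solutions subconverges geometrically to a solution of (\ref{KW}). So for Theorem \ref{main} it is enough to find bounded solutions.

We minimize over a cube $[-M,M]^{V_n}$ and show that the minimizer does not touch its boundary. In each case the first order conditions will say, for certain numbers $q_i$, that $\nu_i\le q_i$ where $u_i>-M$ and $\nu_i\ge q_i$ where $u_i<M$. With Lemma \ref{order}(3) this gives
\begin{equation}\label{LS}
|\nu_i(u)|\le|q_i|\quad\text{for all } i .
\end{equation}

\medskip\noindent\textbf{Proof of Theorem \ref{main}(1).}
Let $\overline K<0$ be the mean of $K_g$, and let $v_0=-GK_g$. If $f\le0$ and $f\not\equiv0$, then $u_+=v_0+aGf+b$ has the required property when $\overline K-a\bar f>0$ and $b$ is large.

In general, take $M>\|u_+\|_\infty$, and let $u_n$ minimize
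$$\D(u)+\sum_i\kappa_iu_i-\sum_i\overline R_i\int_0^{u_i}e^{2\min(s,u_+(i))}ds$$
over the cube. By (\ref{LS}) and Proposition \ref{unif}, every subsequence has a uniform limit point $u$. The function $-\Delta u+K_g-fe^{2\min(u,u_+)}$ is nonpositive on $\{u>-M\}$ and nonnegative on $\{u<M\}$.

If $\max(u-u_+)\ge0$, then $u-u_+$ is strictly subharmonic near a maximum point, which is impossible. So $u<u_+$. Likewise, at a minimum point of $u-v_0$ we must have $\|f\|_\infty e^{2u}\ge|\overline K|$. Hence
$$u\ge\tfrac12\log\big(|\overline K|/\|f\|_\infty\big)-\osc v_0 .$$
Choose $M$ so that the right side exceeds $-M$. Then $-M<u_n<u_+$ on $V_n$ for large $n$, so $u_n$ solves (\ref{dKW}).\qed

\medskip\noindent\textbf{Proof of Theorem \ref{main}(2) and (3).}
If $\chi=0$ and $f\equiv0$, apply Corollary \ref{green} to $\phi_i=-\kappa_i/A_i$. Otherwise $f$ is positive somewhere.

We use the Moser--Trudinger inequality \cite{Mo1,Tr2}. If $0<\chi'<2+2\min_S\beta$, then
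\begin{equation}\label{MT}
\pi\chi'\log\int e^{2(u-\bar u)}dA\le\frac12\int|\nabla u|^2dA+C\qquad\text{for all }u\in H^1 .
\end{equation}
Put $Y(u)=\sum_i\overline R_ie^{2u_i}$ and $\mathbb J(u)=\D(u)+\sum_i\kappa_iu_i+\bar u^2$. In case (2) let $u_n$ minimize $\mathbb J$ over the part of the cube where $Y\ge0$. In case (3) let it minimize $\mathbb J-\pi\chi\log Y$ over the part where $Y>0$. The constants $C_1,C_2,\dots$ below do not depend on $M$, and the estimates hold for $n$ large in terms of $M$.

\emph{Energy bound.} Fix a smooth $\psi\ge0$, $\psi\not\equiv0$, supported in $\{f>0\}\setminus P$. A large multiple of $\psi$ satisfies the constraint. So for large $M$ the minimum exists, and by (\ref{lip}) it is at most $C_1$. For fixed $M$ it follows that $\D(u_n)$ is bounded. By Proposition \ref{weak}, every subsequence has an $L^1$ limit point $u$, and
$$\frac12\int|\nabla u|^2dA+\int K_g(u-\bar u)\,dA+\bar u^2-\pi\chi\log\int fe^{2(u-\bar u)}dA\le C_1 ,$$
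the last term being absent in case (2). Apply (\ref{MT}) with $\chi'>\chi$ and the Poincar\'e inequality. We obtain $\|u\|_{H^1}\le C_2$ for every limit point. Hence $\mathbb J(u_n)\ge-C_3$, and in case (3) also $Y(u_n)\ge1/C_3$.

\emph{The multiplier.} We claim that the first order conditions hold with
$$q_i=\lambda_n\overline R_ie^{2u_n(i)}-\kappa_i-2\bar u_nA_i\Big/\sum_jA_j,\qquad 0\le\lambda_n\le C_4,\qquad\lambda_nY(u_n)=2\pi\chi .$$
In case (3), take $\lambda_n=2\pi\chi/Y(u_n)$.

In case (2), the Fritz John conditions give $\lambda_n',\lambda_n\ge0$, not both zero, with $\lambda_nY(u_n)=0$ and
$$\lambda_n\sum_i\overline R_ie^{2u_n(i)}(\varphi_i-u_n(i))\le\lambda_n'\langle\nabla\mathbb J(u_n),\varphi-u_n\rangle\le\lambda'_n\big(\mathbb J(\varphi)-\mathbb J(u_n)\big)$$
for all $\varphi$ in the cube. On the ball $\|u\|_{H^1}\le C_2$, the integral $\int f\psi e^{2u}dA$ has a positive lower bound by Jensen's inequality, and $\int fue^{2u}dA$ is bounded by (\ref{MT}). So there is $T$, independent of $M$, such that the sum on the left is at least $1$ for $\varphi=T\psi$. For $M\ge T\max\psi$ this gives $\lambda_n\le C_4\lambda_n'$. We may therefore normalize $\lambda_n'=1$.

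\emph{The cube is not touched.} By (\ref{LS}), $|\nu_i(u_n)|\le C_5(1+e^{2u_n(i)})A_i$. By Proposition \ref{unif}, each limit point $u$ is a uniform limit and satisfies $|\Delta u|\le C_5(1+e^{2u})$. By (\ref{MT}) the right side is bounded in $L^2(dA)$, independently of $M$. Green's representation formula gives $\|u\|_\infty\le C_6$. Fix $M>C_6$. Then $|u_n|<M$ for large $n$, so $\nu_i(u_n)=q_i$ for all $i$. Since $\sum\kappa_i=2\pi\chi$, summing over $i$ gives $\bar u_n=0$.

Finally, $\lambda_n$ is bounded away from zero. In case (3) this is clear. In case (2), if $\lambda_n\to0$ along a subsequence, then a limit point satisfies $\Delta u=K_g$ and $\int fe^{2u}dA\ge0$, contrary to the hypothesis. Thus $u_n+\frac12\log\lambda_n$ is a bounded sequence of solutions of (\ref{dKW}).\qed

\medskip\noindent\textbf{Proof of Theorem \ref{degree}.}
For $u\in\overline{\mathcal O}$ put $\phi_i=(\overline R_ie^{2u(i)}-\kappa_i)/A_i$. These numbers are uniformly bounded. For large $n$ define
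$$\mathcal K_n(u)=I\big(G_n\phi+\overline{u|_{V_n}}+\bar\phi\big),$$
where $I$ is interpolation on a Delaunay triangulation of $d_n$. This map is continuous and has finite-dimensional range. At a fixed point, taking means gives $\bar\phi=0$, so the vertex values solve (\ref{dKW}).

By Corollary \ref{green} and the compactness of $G$, every sequence $\mathcal K_n(u_n)$ with $u_n\in\overline{\mathcal O}$ is precompact in $C(S)$. Moreover $\mathcal K_n(u_n)\to\mathcal K(u)$ if $u_n\to u$.

Suppose that $u_n=s_n\mathcal K_n(u_n)+(1-s_n)\mathcal K(u_n)$ with $s_n\in[0,1]$ and $u_n\in\partial\mathcal O$ for infinitely many $n$. Then a subsequence converges to a fixed point of $\mathcal K$ on $\partial\mathcal O$, which is excluded. By homotopy invariance, $\mathrm{id}-\mathcal K_n$ and $\mathrm{id}-\mathcal K$ have the same degree on $\mathcal O$ for large $n$. So $\mathcal K_n$ has fixed points in $\mathcal O$. They subconverge to a solution in $\mathcal O$, and the convergence is geometric by Proposition \ref{unif}.

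If $-\Delta-2fe^{2u}$ is injective, so is $\mathrm{id}-\mathcal K'(u)$. Then $u$ is an isolated fixed point of index $\pm1$, and we take $\mathcal O$ to be a small ball about $u$.\qed

\section{Proof of Theorem \ref{measure}}\label{s6}
Let $\Lambda$ bound $\sum_i|\nu_i(u_n)|$, and normalize $u_n$ to have median zero. Let $T_k$ denote truncation to $[-k,k]$, for $k\in\mathbb N$. By Lemma \ref{order}(1), $\D(T_ku_n)\le\B_{T_ku_n}(T_ku_n)\le2k\Lambda$. By Proposition \ref{weak}, we can pass to a subsequence along which each $T_ku_n$ converges in $L^1$ to some $u^k$ with $\int|\nabla u^k|^2\le4k\Lambda$.

These limits have median zero. So the Sobolev inequality bounds the measure of $\{|u^k|\ge k\}$ by $C_qk^{-q/2}$ for every $q<\infty$. Hence $u^k=T_ku$ for a function $u$ lying in every $L^q$, and $u_n\to u$ in measure. By Proposition \ref{weak}, $\langle\nu(T_ku_n),\psi\rangle\to-\int T_ku\,\Delta\psi\,dA$ for test functions $\psi$. It remains to show that the large values of $u_n$ do not move curvature over a definite distance.

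\begin{lemma}\label{tail}
For every test function $\psi$,
$$\lim_{k\to\infty}\limsup_{n\to\infty}\big|\langle\nu(u_n)-\nu(T_{k+2}u_n),\psi\rangle\big|=0 .$$
\end{lemma}
\begin{proof}
Constants in this proof do not depend on $k$ or $n$. Let $\tilde u=\rho_{u_n}-\rho_0$. This function is $2$-Lipschitz for $\sigma$ and equals $u_n(i)$ near each vertex $i$. Put $a=m_0(\{|u_n|>k\})+\frac32h^2\Lambda$. Then $\limsup_na\to0$ as $k\to\infty$.

\emph{Step 1: when $a$ is small, $\{|\tilde u|>k+2\}$ is covered by finitely many disjoint closed balls whose radii sum to at most $\delta:=C\sqrt{\Lambda a}$.} Balls are taken in a smooth metric bi-Lipschitz to $g$.

Let $v=\min((u_n-k)^+,1)$. By Lemma \ref{order}(1) there is $t\in[0,1]$ with $\E_{tv}(v)\le\Lambda$, and $m_{tv}(\{v\ne0\})\le a$. By (\ref{coarea}) with $M=1$, there is $s\in(k,k+1)$ such that $W=\{u_n>s\}$ satisfies $\Per_{tv}(W)\le C\sqrt{\Lambda a}$.

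By Lemma \ref{order}(1) and (2),
$$\{\tilde u>k+1\}\subset\Omega_0(W)\cup\Omega_{u_n}(W),\qquad\Omega_0(W)\cap\Omega_{u_n}(W)\subset\Omega_{tv}(W).$$
So $\{\tilde u>k+1\}\setminus\Omega_{tv}(W)$ has $\sigma$-area at most $\Lambda$. By the coarea formula there is $\tau\in(k+1,k+2)$ such that $\{\tilde u=\tau\}\setminus\Omega_{tv}(W)$ has $\sigma$-length at most $2\Lambda$. Its $d$-length is then at most $2\Lambda h\le2\sqrt{\Lambda a}$.

Let $U_+=\Omega_{tv}(W)\cup\{\tilde u\ge\tau\}$. Then $m(U_+)\le a$. By Lemma \ref{cycle}(2), the compact set $\partial U_+$ is covered by finitely many balls whose radii sum to at most $C\sqrt{\Lambda a}$. The same argument, with $v=-\min((u_n+k)^-,1)$ and sublevel sets, gives a set $U_-\supset\{\tilde u<-k-2\}$ with the same properties.

Whenever two of the balls meet, replace them by one ball containing both, whose radius is the sum of theirs. We end with disjoint small balls. Their complement is connected, misses $\partial U_\pm$, and has $m$-measure greater than $a$. So it misses $U_\pm$, which proves Step 1.

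\emph{Step 2: the transport estimate.} Let $\psi'$ equal $\psi$ outside the balls, and equal the value of $\psi$ at the centre on each ball. Then $|\psi-\psi'|\le C\delta$. By Lemma \ref{order}(3), replacing $\psi$ by $\psi'$ changes the quantity in the lemma by at most $C\Lambda\delta$. Write $i_0=\iota_0(x)$, $i=\iota_{T_{k+2}u_n}(x)$ and $j=\iota_{u_n}(x)$. By (\ref{basic}) we must estimate
\begin{equation}\label{last}
\int_\Sigma\big(\psi'(i)-\psi'(j)\big)\,dA_\sigma .
\end{equation}
We consider only those $x$ for which the three minimizers are unique. By Lemma \ref{order}(2), $u_n(j)\le u_n(i)\le u_n(i_0)$.

Let $\gamma_x$ be the path that runs from $i_0$ to $x$ along a radius of $\Omega_0(i_0)$, and then to $j$ along a radius of $\Omega_{u_n}(j)$. On the first part $\rho_0$ increases at unit speed, and on the second $\rho_{u_n}$ decreases at unit speed. So $\tilde u$ decreases monotonically along $\gamma_x$, from $u_n(i_0)$ to $u_n(j)$.

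By Lemma \ref{order}(1), outside a set $N$ of $\sigma$-area at most $2\Lambda$, these two values lie in the same one of the intervals $(-\infty,-k-2)$, $[-k-2,k+2]$ and $(k+2,\infty)$. In the middle case truncation changes neither $u_n(i)$ nor $u_n(j)$, so $i=j$. In the other two cases $T_{k+2}u_n$ takes the same value at $i$ and $i_0$, so $i=i_0$. Moreover $\gamma_x$ then lies in a single ball, by Step 1. Thus the integrand of (\ref{last}) vanishes outside $N$.

Now let $x\in N$. Since $b_i(x)\le\rho_0(x)+2k+4$, Lemma \ref{dist} gives $d(i,x)\le Ce^kh$. The radius from $x$ to $j$ consists of at most two arcs on which $|\tilde u|>k+2$, each contained in one ball, and at most one arc on which $|\tilde u|\le k+2$. If $p$ precedes $q$ on the latter arc, then
$$b_{\iota_0(q)}(p)\le\rho_0(q)+\operatorname{dist}_\sigma(p,q)=\rho_0(p)+\tilde u(p)-\tilde u(q)\le\rho_0(p)+2k+4 .$$
So $d(p,q)\le Ce^kh$, again by Lemma \ref{dist}. Hence $d(i,j)\le C(\delta+e^kh)$, and (\ref{last}) is at most $C\Lambda(\delta+e^kh)$ in absolute value. Let $n\to\infty$ and then $k\to\infty$.
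\end{proof}

\noindent\textbf{Proof of Theorem \ref{measure}.}
By Lemma \ref{tail},
$$\int\psi\,d\omega=-\lim_{k\to\infty}\int T_ku\,\Delta\psi\,dA=-\int u\,\Delta\psi\,dA$$
for all test functions. By density this holds for all smooth $\psi$, so $-\Delta u=\omega$. This equation determines $u$ up to a constant, and the argument applies to every subsequence. Therefore the whole sequence converges after constants are added.\qed

\end{document}
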